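\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Complete Landau Phase Diagram of the Zone-Boundary Instability of Cesium Halides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fourth-order Landau energy of the six-component $M_5^-$ phonon of the B2 structure, coupled to strain, is minimized in closed form for arbitrary values of its coefficients. Thirteen phases can be stable, whereas the classification applied to CsI contains seven. The six additional phases have non-maximal symmetry, and three of them are polar. The solution gives an exact criterion for the order of the transition, which can be first-order even when the quartic coefficient is positive along all seven known directions. Five frozen-phonon calculations suffice to place a compound in the diagram. A soft shear constant does not by itself select the orthorhombic $Pmma$ phase of CsI: it generically favors $Cmmm$, and we give the inequality that decides between them. We also show that an invariant absent from the published expansion is generated by stiff cation-anion contacts, and that it favors these two phases over all others.
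\end{abstract}

\maketitle

\section{Introduction}

Cesium halides have long served as a test of how a simple ionic crystal loses its symmetry under compression. Diffraction experiments in 1984 revealed a distortion of the cubic B2 structure, which was indexed as tetragonal \cite{exp} and traced to the softening of the shear constant $c_s=\frac12(c_{11}-c_{12})$ \cite{Vohra}. Five years later, Mao {\it et al.} found that compressed CsI is orthorhombic, with a doubled cell \cite{Mao}.

Buongiorno Nardelli, Baroni, and Giannozzi explained this structure by the condensation of an $M_5^-$ acoustic phonon \cite{PRL,BBG}. They took a list of seven possible phases from the classification of Kim, Hatch, and Stokes \cite{Kim}, and compared them using first-principles energies. At fixed cell shape the best direction of the order parameter was tetrahedral. Strain relaxation made the quartic coefficient negative along two orthorhombic directions, $P1$ and $P2$. The full minimization was not attempted, and $P1$ was retained because it is simpler and agrees with the diffraction pattern.

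Later work has proposed further structures at higher pressures \cite{Xu,Wei}, and the same order parameter has been used for B2 shape-memory alloys \cite{Finel}. To our knowledge, the absolute minimum of its Landau energy has not been given in closed form. Comparing directions of maximal symmetry is the usual substitute \cite{Michel}, but it is known to fail for some representations \cite{Jaric}.

In this paper we find the absolute minimum for all values of the quartic coefficients, and show that the seven-phase list, as reproduced in Ref.~\cite{BBG}, misses six phases. The method is to use squared amplitudes as variables. This turns the problem into the minimization of a quadratic form on a simplex, a device familiar from optimization and from the theory of scalar potentials \cite{simplex}. Section II sets up the energy. Section III gives the phase diagram, its proof, and its consequences for cesium halides. Section IV concludes.

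\section{Theory}

\subsection{Order parameter and invariants}

Let the Cs ions occupy the integer points ${\bf n}$ of the cubic lattice. An $M_5^-$ distortion displaces them by
\begin{equation}
d_i({\bf n})=\sum_{j\ne i}u_{ij}\,(-1)^{n_i+n_j},
\end{equation}
and the anions follow according to the phonon eigenvector. The components $u_{ij}$ and $u_{ji}$ belong to the same arm of the star of $M$. Permutations of the axes permute the indices. The operation ${\rm diag}(\sigma_1,\sigma_2,\sigma_3)$, $\sigma_i=\pm1$, followed by a lattice translation ${\bf l}$, acts as
\begin{equation}
u_{ij}\to\sigma_i\,(-1)^{l_i+l_j}\,u_{ij}.
\label{signs}
\end{equation}
These operations produce all 32 even changes of sign of the six components. An invariant monomial therefore has all its exponents even or all odd. Below sixth order, the energy depends only on $z_{ij}=u_{ij}^2$.

We arrange these variables in two triplets,
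\begin{equation}
{\bf x}=(x_0,x_1,x_2)=(z_{12},z_{23},z_{31}),\qquad
{\bf y}=(y_0,y_1,y_2)=(z_{21},z_{13},z_{32}).
\end{equation}
Under permutations of the axes the quadratic monomials in $z$ form five classes. Two are the squares and the products within a triplet. The other three are $z_{ij}z_{ji}$ (same wavevector, type $w$), $z_{ij}z_{ik}$ (same polarization, type $p$), and $z_{ij}z_{kj}$ (type $t$). The most general energy is thus
\begin{equation}
{\cal F}={\cal F}_0+A|u|^2+Q(u)+O(u^6),\qquad Q=\kappa|u|^4+q,
\end{equation}
\begin{equation}
q=\alpha\left(|{\bf x}|^2+|{\bf y}|^2\right)+2\sum_{i,j=0}^{2}\beta_{i+j}\,x_iy_j .
\label{q}
\end{equation}
The index of $\beta$ is taken modulo 3, and $(\beta_0,\beta_1,\beta_2)=(\beta_w,\beta_p,\beta_t)$.

There are five quartic invariants. The four printed in Table IV of Ref.~\cite{BBG} do not span $|u|^4$, since none contains the product of two squares from different arms. Adding a multiple of $|u|^4$ does not change the best direction of a given $Q$. Omitting it does, however, impose a false constraint on a fit.

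\subsection{Coupling to strain}

All atomic displacement modes of B2 at $\Gamma$ and $M$ are odd under inversion, so none couples linearly to $u^2$. Provided no other mode is soft, only strain can renormalize $Q$. By Eq.~(\ref{signs}), the relevant terms are
\begin{align}
&\sum_{i\ne j}z_{ij}\left(g_1\epsilon_{ii}+g_2\epsilon_{jj}+g_3\epsilon_{kk}\right)
+2g_4\sum_{i<j}u_{ij}u_{ji}\epsilon_{ij}\nonumber\\
&\qquad+\tfrac12B_0({\rm tr}\,\epsilon)^2+c_s|{\bf e}|^2+2c_{44}\sum_{i<j}\epsilon_{ij}^2 .
\end{align}
Here $k$ is the remaining index and $e_i=\epsilon_{ii}-\frac13{\rm tr}\,\epsilon$. The elastic constants are those under pressure and are assumed positive. Define $\bar g=\frac13(g_1+g_2+g_3)$ and
\begin{equation}
\Delta_w=g_1-g_2,\quad\Delta_p=g_2-g_3,\quad\Delta_t=g_1-g_3,\quad
G=\tfrac12\sum_m\Delta_m^2 .
\end{equation}

The coupling to ${\bf e}$ is ${\bf e}\cdot\sum z_{ij}{\bf h}^{ij}$, where ${\bf h}^{ij}$ has the entries $g_1-\bar g$, $g_2-\bar g$, $g_3-\bar g$ in positions $i,j,k$. Minimizing over ${\bf e}$ gives $-|\sum z_{ij}{\bf h}^{ij}|^2/4c_s$. Each ${\bf h}^{ij}$ has squared length $2G/3$. The scalar product of two of them is $-G/3$ within a triplet and $2G/3-\Delta_m^2$ for a pair of type $m$. Eliminating the other strains as well, we recover Eq.~(\ref{q}) with
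\begin{equation}
\begin{gathered}
\kappa=\kappa^0-\frac{\bar g^2}{2B_0}+\frac{G}{12c_s},\qquad
\alpha=\alpha^0-\frac{G}{4c_s},\\
\beta_m=\beta_m^0-\frac{G-\Delta_m^2}{4c_s}-\delta_{mw}\frac{g_4^2}{4c_{44}} ,
\end{gathered}
\label{ren}
\end{equation}
where the superscript 0 denotes values at fixed strain.

The problem is now to find the minimum $q_{\min}$ of Eq.~(\ref{q}) on the simplex $x_i,y_j\ge0$, $\sum x_i+\sum y_j=1$.

\section{Results}

\subsection{Phase diagram}

Any permutation of the three $\beta$'s can be absorbed by relabeling the $x_i$ and $y_j$. From now on we number them so that $\beta_0\le\beta_1\le\beta_2$, and define
\begin{equation}
\begin{gathered}
a=\beta_1-\beta_0,\quad b=\beta_2-\beta_1,\quad s=\beta_0+\beta_1,\quad\Sigma=s+\beta_2,\\
\rho=\sqrt{a^2+ab+b^2},\qquad\Lambda=\beta_1^2-(\alpha-\beta_0)(\alpha-\beta_2).
\end{gathered}
\end{equation}
Note that $a\le\rho\le a+b$. Table \ref{t:states} defines six states. Two of them have amplitudes that depend on the couplings, with energies
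\begin{equation}
q_3=\frac{\alpha(\alpha^2-\beta_0^2-\beta_1^2)}{3\alpha^2-2\alpha s-a^2},\qquad
q_4=\frac12\left[\beta_1+\frac{(\alpha-a)(\alpha+b)}{2\alpha+b-a}\right].
\end{equation}

\begin{table}[h]
\caption{The possible absolute minima. Squared amplitudes are given up to normalization.}
\label{t:states}
\begin{ruledtabular}
\begin{tabular}{lccc}
State & ${\bf x}$ & ${\bf y}$ & $q$\\ \hline
$S_1$ & $(1,0,0)$ & $(0,0,0)$ & $\alpha$\\
$S_2$ & $(1,0,0)$ & $(1,0,0)$ & $(\alpha+\beta_0)/2$\\
$S_3$ & $\big((\alpha+a)(\alpha-\beta_1),\,(\alpha-a)(\alpha-\beta_0),\,0\big)$ & $\big(\alpha(\alpha-s),0,0\big)$ & $q_3$\\
$S_4$ & $(\alpha+b,\,\alpha-a,\,0)$ & $(\alpha+b,\,\alpha-a,\,0)$ & $q_4$\\
$S_6$ & $(1,1,1)$ & $(1,1,1)$ & $(\alpha+\Sigma)/6$\\
$T$ & $(1,1,1)$ & $(0,0,0)$ & $\alpha/3$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Our main result is the following. {\it In each region below, the state indicated is the absolute minimum of $q$, and it is unique up to symmetry:}
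\begin{equation}
\begin{array}{ll}
S_1:&\alpha<0,\quad\beta_0>\alpha;\\
S_2:&a>\max(0,\alpha),\quad\beta_0<\min(\alpha,-\alpha/3);\\
S_3:&a<\alpha<\rho,\quad\Lambda>0,\quad s<s_*\equiv\frac13\big(2\alpha-\sqrt{4\alpha^2-3a^2}\big);\\
S_4:&0<a<\alpha<\rho,\quad\Lambda<0,\quad q_4<\alpha/3;\\
S_6:&\rho<\alpha,\quad\Sigma<\alpha.
\end{array}
\label{regions}
\end{equation}
{\it If none of these lines holds even with equalities allowed, the unique minimum is $T$.}

On the boundaries $q_{\min}$ follows by continuity. All six regions are nonempty. Examples of $(\alpha;\beta_0,\beta_1,\beta_2)$, in the order of Table \ref{t:states}, are $(-1;0,0,0)$, $(1;-1,1,1)$, $(1;-1,-1,2)$, $(4;-5,-4,1)$, $(1;0,0,0)$, and $(1;1,1,1)$.

\subsection{Derivation}

Write $X=\sum x_i$ and $Y=\sum y_j$, so that $X+Y=1$.

\subsubsection{The case $\alpha\le0$}

Since $|{\bf x}|^2\le X^2$ and $|{\bf y}|^2\le Y^2$,
\begin{equation}
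q\ge\alpha(X^2+Y^2)+2\beta_0XY=\alpha+2XY(\beta_0-\alpha).
\end{equation}
The right side is smallest at $XY=0$ if $\beta_0>\alpha$, and at $X=Y=\frac12$ if $\beta_0<\alpha$. The bound is attained by $S_1$ and $S_2$, respectively.

For $\alpha<0$, equality requires at most one occupied (nonzero) component in each triplet. For $XY>0$ it requires every occupied pair $x_i,y_j$ to have coupling $\beta_0$. When $a>0$ this leaves a single pair, also at $\alpha=0$. The minimum is therefore unique in the stated regions.

\subsubsection{The case $\alpha>0$, $\rho\le\alpha$}

We now choose units in which $\alpha=1$. Let $\xi$ and $\eta$ be the zero-sum parts of ${\bf x}$ and ${\bf y}$, and let ${\sf B}_{ij}=\beta_{i+j}$. The symmetric matrix ${\sf B}$ has eigenvalue $\Sigma$ on $(1,1,1)$. On the zero-sum plane it is traceless, with eigenvalues $\pm\rho$, so that $|{\sf B}\eta|=\rho|\eta|$. Then
\begin{equation}
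q=\tfrac13+\tfrac23(\Sigma-1)XY+\left(|\xi|^2+|\eta|^2+2\,\xi\cdot{\sf B}\eta\right).
\label{split}
\end{equation}
The last bracket is nonnegative for $\rho\le1$ and positive definite for $\rho<1$. The minimum is thus $S_6$ if $\Sigma<1$ and $T$ if $\Sigma>1$.

\subsubsection{The case $\alpha>0$, $\rho>\alpha$}

Consider any absolute minimum, with $\mu_x$ occupied components in ${\bf x}$ and $\mu_y$ in ${\bf y}$. By symmetry we may take $\mu_x\ge\mu_y$. We use three facts:
\begin{itemize}
\item Comparison with $T$ gives $q\le\frac13$.
\item The second variation within the occupied face is nonnegative.
\item $\frac12\partial q/\partial z$ equals $q$ for occupied components and is at least $q$ for empty ones.
\end{itemize}
If $\mu_y=0$ the minimum is $T$. We go through the other values of $(\mu_x,\mu_y)$.

{\it Cases $(3,3)$ and $(3,2)$.} Take a zero-sum variation $\eta\neq0$ of two occupied $y$'s, together with $\xi=-{\sf B}\eta/\rho$. Its second-order contribution is $2(1-\rho)|\eta|^2<0$. These cases do not occur.

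{\it Case $(3,1)$.} Let $y_0=y$. Stationarity in $\xi$ gives $\xi_i=-(\beta_i-\Sigma/3)y$. Along this line,
\begin{equation}
q=\tfrac13-2\delta y+Cy^2,\qquad\delta=\tfrac13(1-\Sigma),\quad C=2\delta+\tfrac23(1-\rho^2).
\end{equation}
A minimum requires $C\ge0$ and $\delta=Cy$. Since $C<2\delta=2Cy$, it follows that $y>\frac12$. But then $x_0=x_2+(a+b)y>\frac12$, which contradicts $X+Y=1$. This case does not occur either.

{\it Case $(1,1)$.} The pair must have the smallest coupling and equal weights, so the state is $S_2$. The condition on the empty component $x_1$ is $\beta_1/2\ge(1+\beta_0)/2$, that is, $a\ge1$. The bound $q\le\frac13$ reads $\beta_0\le-\frac13$.

{\it Case $(2,1)$.} Let $y_0=y$. The occupied $x$'s must have the two smallest couplings to $y_0$, since otherwise moving one to the empty place lowers $q$. Stationarity gives $x_0-x_1=ay$, and
\begin{equation}
q=\tfrac12-(1-s)y+\tfrac12Dy^2,\qquad D=3-2s-a^2 .
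\end{equation}
At the minimum $Dy=1-s$ and $q=\frac12-\frac12(1-s)y$. Hence $q\le\frac13$ forces $s<1$ and $D>0$. Solving for the amplitudes,
\begin{equation}
y=\frac{1-s}{D},\qquad x_0=\frac{(1+a)(1-\beta_1)}{D},\qquad x_1=\frac{(1-a)(1-\beta_0)}{D}.
\end{equation}
This is $S_3$, with $q=q_3$. Since $\beta_0\le s/2<1$, positivity of $x_1$ requires $a<1$. The condition on the empty component $y_1$ is
\begin{equation}
\beta_1x_0+\beta_2x_1-q_3=\frac{(1-a)\Lambda}{D}\ge0,
\end{equation}
so $\Lambda\ge0$. Finally, $q_3\le\frac13$ is equivalent to $3s^2-4s+a^2\ge0$. For $a<1$ and $s<1$ this means $s\le s_*$. Conversely, if $a<1$ and $s<s_*$, the three amplitudes are positive and $q_3<\frac13$.

{\it Case $(2,2)$.} The symmetry $(x_i,y_j)\to(x_{i+1},y_{j-1})$ lets us take the occupied components to be $x_f,x_g,y_f,y_g$. The products $x_fy_g$ and $x_gy_f$ share one coupling, $\beta_k$. The products $x_fy_f$ and $x_gy_g$ carry the other two, $\beta_l$ and $\beta_m$. Put
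\[
v_f=\tfrac12(x_f+y_f),\quad\zeta_f=\tfrac12(x_f-y_f),\quad L=\beta_l-\beta_k,\quad N=\beta_m-\beta_k,
\]
and define $v_g,\zeta_g$ likewise. Then $v_f+v_g=\frac12$, $\rho^2=L^2-LN+N^2$, and
\begin{align}
q={}&\tfrac12\beta_k+2\left[(1+L)v_f^2+(1+N)v_g^2\right]\nonumber\\
&+2\left[(1-\beta_l)\zeta_f^2+(1-\beta_m)\zeta_g^2-2\beta_k\zeta_f\zeta_g\right].
\label{four}
\end{align}
At a minimum the second bracket must be a nonnegative form, and its value is zero. The first bracket requires $(1+L)v_f=(1+N)v_g$ and $2+L+N\ge0$. The factors $1+L$ and $1+N$ cannot both vanish, as this would give $\rho=1$. Both are therefore positive, and
\begin{equation}
q=\frac12\left[\beta_k+\frac{(1+L)(1+N)}{2+L+N}\right]
=\frac{1+\Sigma}{6}-\frac{\rho^2-1}{6(2+\Sigma-3\beta_k)} .
\label{qk}
\end{equation}

For $k=2$, positivity would give $\rho\le a+b<1$, which is excluded. For $k=0$, comparison with $S_2$ gives $a(a+b)\le1$, and hence $a<1$. The stationary point with $k=1$ then has positive amplitudes. By Eq.~(\ref{qk}) it lies strictly lower, unless $a=0$, when the two labels are interchangeable.

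We may thus take $k=1$, and positivity gives $a<1$. The second bracket of Eq.~(\ref{four}) requires $\Lambda\le0$, and forces $\zeta_f=\zeta_g=0$ if $\Lambda<0$. The state is $S_4$.

{\it Conclusion.} Apart from $T$, a minimum can only be of type $S_2$ if $a\ge1$, of type $S_3$ if $a<1$ and $\Lambda\ge0$, or of type $S_4$ if $a<1$ and $\Lambda\le0$. In each of the corresponding regions of Eq.~(\ref{regions}), just one of these alternatives holds, and the state concerned lies in the simplex and has $q<\frac13$. It is therefore the unique minimum. We have also shown that any minimum other than $T$ satisfies one line of Eq.~(\ref{regions}) with equalities allowed. This completes the proof.

\subsection{Symmetry of the phases}

The couplings $\beta_w,\beta_p,\beta_t$ can occur in any order, so $S_2$, $S_3$, and $S_4$ each give three phases. When a component vanishes, Eq.~(\ref{signs}) makes all choices of sign equivalent. In $S_6$ there are two classes, distinguished by the sign of the sixth-order invariant $\prod u_{ij}$. The total is thirteen.

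The states $S_1$, $S_2$, $S_6$, and $T$ give the seven phases of Ref.~\cite{BBG}:
\begin{itemize}
\item $S_1$ is $P2$ ($Cmmm$).
\item $S_2$ is $P1$ ($Pmma$) if the smallest coupling is $\beta_w$, and $P9$ or $P10$ (both $I4/mmm$) otherwise.
\item $S_6$ is $P6$ ($R3m$) or $P7$ ($R32$).
\item $T$ is $P11$ ($I2_13$).
\end{itemize}

The other six are listed in Table \ref{t:new}. In each of them a translation is a symmetry only if $l_1,l_2,l_3$ have equal parity. The primitive cell therefore holds four formula units. The operations that do not permute the axes are the solutions of $\sigma_i=(-1)^{l_i+l_j}$ for all occupied $u_{ij}$. No nontrivial permutation preserves the occupied set of $S_3$, and exactly one preserves that of $S_4$. This gives the generators shown.

\begin{table}[h]
\caption{The six additional phases. $m_i$ reverses coordinate $i$, $m_d$ exchanges coordinates 1 and 2, and $\bar1$ is the inversion. A triple of integers denotes an accompanying translation.}
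\label{t:new}
\begin{ruledtabular}
\begin{tabular}{lllll}
State & Couplings & Nonzero components & Generators & Group\\ \hline
$S_3$ & $\beta_2=\beta_t$ & $u_{12},u_{21},u_{13}$ & $m_3$, $\bar1(100)$ & $C2/m$\\
$S_3$ & $\beta_2=\beta_p$ & $u_{12},u_{21},u_{32}$ & $m_3(001)$, $\bar1(010)$ & $C2/m$\\
$S_3$ & $\beta_2=\beta_w$ & $u_{12},u_{13},u_{32}$ & $m_2$, $m_1(100)$ & $Imm2$\\
$S_4$ & $\beta_1=\beta_w$ & $u_{13}=u_{23}$, $u_{31}=u_{32}$ & $m_d$, $\bar1(001)$ & $C2/m$\\
$S_4$ & $\beta_1=\beta_p$ & $u_{12}=u_{21}$, $u_{13}=u_{23}$ & $m_d$, $m_3$ & $Fmm2$\\
$S_4$ & $\beta_1=\beta_t$ & $u_{12}=u_{21}$, $u_{31}=u_{32}$ & $m_d$, $m_3(001)$ & $Fmm2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Each group is a proper subgroup of that of an $S_2$ state, so none is maximal. The $Imm2$ and $Fmm2$ phases are polar. Their polarization is of third order in $u$, with $P_3\propto u_{12}u_{13}u_{32}+u_{21}u_{23}u_{31}$ and cyclic permutations.

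These phases are not isolated curiosities of the diagram. For $\alpha>0$ the $Pmma$ region has only two boundary surfaces. One, $\beta_0=-\alpha/3$, separates it from $I2_13$. Across the other, $a=\alpha$, it passes continuously into $C2/m$ or $Fmm2$, except on the lower-dimensional set $b=0$.

\subsection{Order of the transition}

We first check that the minima survive the addition of higher-order terms. In the open regions, the second variation on the occupied face is positive definite by the formulas of Sec.~III\,B. It remains to show that $\frac12\partial q/\partial z-q$ is strictly positive for every empty component:
\begin{itemize}
\item For $S_1$ it is $-\alpha$ or $\beta_k-\alpha$.
\item For $S_2$ it is $(a-\alpha)/2$ or $(a+b-\alpha)/2$.
\item For $S_4$ it is $(\rho^2-\alpha^2)/[2(2\alpha+b-a)]$.
\item For $T$ it is $(\Sigma-\alpha)/3$, which is positive because $T$ lies below $S_6$.
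\item For $S_3$ the three values increase strictly with $\beta_2$, while the state does not depend on $\beta_2$. If one vanished, a slight decrease of $\beta_2$ would make it negative inside the region, contradicting Eq.~(\ref{regions}).
\end{itemize}
The minima are thus nondegenerate on the sphere $|u|=1$.

On a sphere of radius $R$, the anisotropic part of ${\cal F}/R^4$ is $q+O(R^2)$. For small $R$, the implicit function theorem gives exactly one critical point near each minimum of $q$, and the absolute minimum on the sphere is among these. Being unique, such a point retains every symmetry of the unperturbed minimum. Being close to it, it has no others. The space groups of Sec.~III\,C therefore hold for arbitrary higher-order terms, up to a radius that does not depend on $A$ or $\kappa$.

The lowest energy on the sphere is
\begin{equation}
{\cal F}_0+AR^2+\lambda R^4+\nu R^6+O(R^8),\qquad\lambda=\kappa+q_{\min},
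\end{equation}
where $\nu$ is the sixth-order coefficient along the minimizing direction. If $\lambda>0$, the phase given by Eq.~(\ref{regions}) appears continuously at $A=0$, unless a distant minimum has already intervened. If $\lambda<0$, states below ${\cal F}_0$ exist while $A$ is still positive, and the transition is first-order. For small negative $\lambda$ and $\nu>0$ it leads to the same phase, at $A\simeq\lambda^2/4\nu$, with a jump $R^2\simeq-\lambda/2\nu$.

Testing the seven known directions can give the wrong order. Take $\kappa=1$, $\alpha=14$, $\beta_p=\beta_t=-14$, and $\beta_w=28$. The quartic coefficient is at least 1 along all seven. Yet $z_{12}:z_{13}:z_{32}=3:2:2$ gives $\lambda=-1$, and the transition is first-order. With $\kappa=3$ instead, the cubic crystal passes continuously into the polar $Imm2$ phase. Both behaviors persist under small changes of all the coefficients.

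\subsection{Cesium halides}

\subsubsection{Role of strain}

Let $Q_n$ be the strain-relaxed quartic coefficient along the unit direction $Pn$. Table \ref{t:states} gives
\begin{equation}
\alpha=\tfrac32(Q_2-Q_{11}),\qquad\kappa=Q_2-\alpha,\qquad\beta_w=2(Q_1-\kappa)-\alpha,
\label{fit}
\end{equation}
and $\beta_p,\beta_t$ follow in the same way from $Q_9,Q_{10}$. Five frozen-phonon calculations thus determine the phase and the order of the transition through Eq.~(\ref{regions}).

For CsI, Ref.~\cite{BBG} finds that strain makes $Q_1$ negative and acts similarly along $P2$. It leaves the stable $P11$ minimum unaffected and changes the other directions only slightly. We read this as $Q_1,Q_2<0<Q_9,Q_{10},Q_{11}$. Granted these signs, Eq.~(\ref{fit}) gives $\alpha<0$, and Sec.~III\,B\,1 proves that the absolute minimum of $Q$ is $P1$ or $P2$. No other direction, of high or low symmetry, can compete.

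By Eq.~(\ref{ren}), $Pmma$ lies below $Cmmm$ if and only if
\begin{equation}
\frac{(g_1-g_2)^2}{c_s}<\frac{g_4^2}{c_{44}}+4(\alpha^0-\beta_w^0).
\label{select}
\end{equation}
The two shear constants act in opposite senses. Lowering $c_s$ drives $\alpha$ and $\lambda$ negative, but it never favors $Pmma$ over $Cmmm$. If the three $\Delta_m$ are nonzero, then $\beta_m-\alpha\simeq\Delta_m^2/4c_s>0$ as $c_s\to0$, and $Cmmm$ is always the minimum of $Q$ in that limit.

The left side of Eq.~(\ref{select}) measures the difference between the two ions. If interchanging them is a symmetry of the energy, the translation $(\frac12\frac12\frac12)$ exchanges $u_{ij}$ with $u_{ji}$, up to a sign, and leaves the strain unchanged. Then $g_1=g_2$. This suggests, though it does not prove, why $Pmma$ survives a soft $c_s$ in CsI, whose ions are isoelectronic.

\subsubsection{Role of nearest-neighbor contacts}

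A negative $\alpha$ also arises without any coupling to ${\bf e}$. Join each ion to its eight neighbors by springs of stiffness $K$ and natural length $r_0$, unstretched in the cubic structure. The $M_5^-$ mode that preserves these lengths to first order consists, on the arm $(\frac12\frac120)$, of the two waves
\[
w_\pm\frac{(1,\mp1,0)}{\sqrt2}\cos\pi(r_1\pm r_2),
\]
evaluated at the positions of both species. Their total intensity is $I_3=w_+^2+w_-^2=z_{12}+z_{21}$. The other arms are analogous.

Across a given bond, exactly one wave of each arm changes sign. Call the amplitudes of these three waves $w_1,w_2,w_3$. Their polarizations are perpendicular to the bond, with mutual cosines $\pm\frac12$. The relative displacement of the ends therefore obeys
\begin{equation}
|\Delta{\bf d}|^2=4\sum_iw_i^2+4\sum_{i<j}(\pm)w_iw_j ,
\end{equation}
where the three signs vary from cell to cell and are mutually orthogonal, with zero mean. A bond along $\hat{\bf b}$ lengthens by $r_0\,\hat{\bf b}\cdot\epsilon\hat{\bf b}+|\Delta{\bf d}|^2/2r_0$.

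The volume strain and the three off-diagonal strains cancel the mean elongation on the four body diagonals. What remains on each has mean square $4\sum_{i<j}w_i^2w_j^2/r_0^2$. For any two arms, the four diagonals run through all four choices of waves. With two bonds per diagonal, the relaxed energy per formula unit is
\begin{equation}
Q=\frac{4K}{r_0^2}\,(I_1I_2+I_2I_3+I_3I_1).
\label{contact}
\end{equation}
This is precisely the kind of term missing from the expansion of Ref.~\cite{BBG}. It corresponds to $\alpha=\beta_w=-\kappa=-2K/r_0^2$ and $\beta_p=\beta_t=0$. Whenever it dominates the other contributions, Eq.~(\ref{regions}) leaves only $Pmma$ and $Cmmm$. The signs reported for CsI should therefore be checked with Eq.~(\ref{fit}), which makes no assumption about this term.

\subsubsection{Finite tetragonal strain}

The restriction to one arm extends to large ${\bf e}$, where the tetragonal phase competes. Consider
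\begin{equation}
{\cal F}=W({\bf e})+\sum_{i\neq j}A_{ij}({\bf e})\,z_{ij}+Q'(z),
\end{equation}
with arbitrary functions $W$ and $A_{ij}$. The form $Q'$ has the coefficients of Eq.~(\ref{ren}) without the terms in $1/c_s$. At fixed ${\bf e}$, transferring weight between two occupied components on different arms changes ${\cal F}$ at second order in proportion to $\alpha'$, $\alpha'-\beta'_p$, or $\alpha'-\beta'_t$.

If $\alpha'<\min(0,\beta_p',\beta_t')$, as for Eq.~(\ref{contact}), all three are negative. Every local minimum then involves at most one arm, however anharmonic $W$ may be. Within this energy, the competition with the tetragonal phase reduces exactly to the four variables $u_{12}$, $u_{21}$, and ${\bf e}$.

\section{Conclusions}

We have solved the quartic Landau theory of the $M_5^-$ instability of the B2 structure for all values of its coefficients. There are thirteen stable phases, six of them with non-maximal symmetry, and the sign of $\kappa+q_{\min}$ fixes the order of the transition. For CsI, the signs reported earlier imply that only $Pmma$ and $Cmmm$ compete, and Eq.~(\ref{select}) decides between them. Stiff ionic contacts favor the same two phases independently of the soft shear constant.

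These are statements about the homogeneous Landau energy. We have computed no material coefficients, and we do not claim that the six additional phases occur in a cesium halide. The end point of a strongly first-order transition, including the balance against the tetragonal phase, still depends on higher-order terms. At fourth order, however, the five energies entering Eq.~(\ref{fit}) settle the question for any B2 compound.

\end{document}
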